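# Branching of Eigenvalues and Exact Solutions for the Convection-Diffusion Kernels on $\mathbb R^d\rtimes S^{d-1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the convection-diffusion equation of Mumford's direction process in any dimension $d\ge2$. A spatial Fourier transform reduces it to a family of non-self-adjoint generalized spheroidal operators, whose eigenvalues may collide. We determine the collision pattern at all frequencies. The eigenvalues form fixed consecutive pairs. Each pair collides exactly once, in a Jordan block of size two, and stays non-real afterwards. Different pairs of the same angular order never meet. The collision frequencies increase with the pair index and with the angular order, and we give their asymptotics. Summing the eigenfunction series in pairs then yields an exact formula for the kernel that holds at every frequency and converges absolutely and uniformly for every positive time. We also show that the pairing cannot be omitted.

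## 1. Introduction

### 1.1. Background and Motivation

In Mumford's direction process [2], a particle moves at unit speed while its direction performs a Brownian motion. The process is used for contour completion and as a model of active particles [5]. Exact kernels were obtained for $d=2$ by Duits and van Almsick [3], and for $d=3$ by Portegies and Duits [1]. The later work [4] concerns the self-adjoint diffusion case and its fractional powers.

The main theorem of [1] for convection-diffusion (Theorem 3.4 in the arXiv version) expands the Fourier transformed resolvent kernel in eigenfunctions. It excludes the frequencies at which eigenvalues collide. The authors show that these frequencies form a discrete set for each angular order $m$, and that the eigenvalues are real at low frequency. They state without proof that colliding eigenvalues have multiplicity two, and they observe numerically that collisions occur later for larger $m$.

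For $d=2$ the collisions are the double points of Mathieu's equation on the imaginary axis. These were computed in [6, 7] and studied by formal WKB methods in [8]. Veliev [9] proved that exactly one collision occurs in a bounded range of the parameter ($\rho<1$ in the notation below), and gave a scheme for locating later ones. Recently, Boltz and Ihle [10] found numerically a cascade of collisions whose number grows as the square root of the frequency. For the cubic oscillator, a related description of the real eigenvalue curves is due to Eremenko and Gabrielov [11]. We know of no proof of the global picture for the direction process in any dimension.

### 1.2. The Convection-Diffusion Operator in the Fourier Domain

Fix $d\ge2$, $D>0$ and $\mathbf e\in S^{d-1}$. The generator, its kernel and the resolvent kernel for $\alpha>0$ are
$$Q=-\mathbf n\cdot\nabla_{\mathbb R^d}+D\Delta_{S^{d-1}},\qquad K_t=e^{tQ}\delta_{(\mathbf 0,\mathbf e)},\qquad R_\alpha=\alpha\int_0^\infty e^{-\alpha t}K_t\,dt .$$
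The spatial Fourier transform of $K_t$ is $\hat K_t(\boldsymbol\omega,\cdot)=e^{t\mathcal B_{\boldsymbol\omega}}\delta_{\mathbf e}$, where $\mathcal B_{\boldsymbol\omega}=D\Delta_{S^{d-1}}-i\boldsymbol\omega\cdot\mathbf n$.

As in [1], we take $\boldsymbol\omega$ as polar axis and write $\mathbf n=(\cos\beta,\xi\sin\beta)$ with $\xi\in S^{d-2}$. Let $\mathcal Y_m$ be the space of spherical harmonics of degree $m$ on $S^{d-2}$, with $m\in\{0,1\}$ if $d=2$. On functions $(\sin\beta)^{-(d-2)/2}\psi(\beta)Y(\xi)$ with $Y\in\mathcal Y_m$, the operator $\mathcal B_{\boldsymbol\omega}$ acts on $\psi\in\mathbb L_2(0,\pi)$ as $-D\big(H-(d-2)^2/4\big)$, where
$$H=H_0+i\rho\cos\beta,\qquad H_0=-\frac{d^2}{d\beta^2}+\frac{\nu^2-\frac14}{\sin^2\beta},\qquad \rho=\frac{\|\boldsymbol\omega\|}{D},\qquad \nu=m+\frac{d-3}2. \tag{1}$$

We study $H$ for all real $\nu\ge-\frac12$, and put $\kappa=\nu+\frac12$. Here $H_0$ is the self-adjoint Gegenbauer operator, with simple eigenvalues $(j+\kappa)^2$, $j\ge0$. The boundary condition selects the Frobenius solution with exponent $\kappa$ at both endpoints.

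We list the eigenvalues $\mu_0,\mu_1,\dots$ of $H$ by increasing real part, with algebraic multiplicity. They satisfy $\operatorname{Re}\mu_j\ge\kappa^2$ and $|\operatorname{Im}\mu_j|\le\rho$. The map $\psi\mapsto\overline{\psi(\pi-\cdot)}$ shows that the spectrum is symmetric about the real axis.

By perturbation theory [18], the eigenvalues move continuously with $\rho$ and lie in the closed discs of radius $\rho$ about the points $(j+\kappa)^2$. A disc that is disjoint from the others contains exactly one eigenvalue, which is therefore real and simple. This covers all eigenvalues if $\rho<\frac12$, and all but finitely many for any $\rho$.

### 1.3. Contributions of the Paper

The main results are Theorems 3.3 and 4.4.

Theorem 3.3 shows that $\mu_{2n}$ and $\mu_{2n+1}$ collide at exactly one value $\rho_n^\nu$, and that no other collisions occur. It also shows that $\rho_n^\nu$ increases strictly in $n$ and $\nu$, and that
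$$\sqrt{\rho_n^\nu}=a\,(2n+\nu+b)+O(1/n),\qquad a\approx1.0104,\quad b\approx1.3366 .$$
This proves the assertion and the observations from [1, 10] recalled above.

Theorem 4.4 gives the time-dependent kernel in every dimension, with no exceptional frequencies and with a uniform bound on every term. Corollary 4.5 treats the resolvent kernel. Proposition 4.6 shows that the $\mathbb L_2$-convergence asserted in [1, Thm. 3.4] cannot hold as stated, so these results also correct that theorem.

The proofs combine several known ideas. Functional relations between Wronskians go back to Sibuya and Voros and underlie the ODE/IM correspondence [12]. Their use together with Hadamard products in spectral problems appears in [12, 13, 14]. Univalence of the logarithm of an entire function with real zeros is the basis of the theory of comb functions [15]. Lemma 2.4 reflects the symplectic nature of monodromy maps [16], although we prove it directly.

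### 1.4. Outline of the Paper

In Section 2 we derive an exact equation for the eigenvalues. Section 3 uses it to describe their branching, and Section 4 derives the kernels. We conclude in Section 5. The appendices contain the asymptotic analysis and two operator estimates. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Derivation of an Exact Eigenvalue Equation

### 2.1. Continuation to Complex Angles

With $s=i(\frac\pi2-\beta)$, the equation $H\psi=\mu\psi$ becomes
$$\psi''=V\psi,\qquad V(s)=\mu-\rho\sinh s+\frac{\frac14-\nu^2}{\cosh^2s}. \tag{2}$$
The endpoints $\beta=0,\pi$ correspond to $s=\pm i\pi/2$. We consider solutions on the simply connected domain $\Omega=\mathbb C\setminus\{iy:y\in\mathbb R,\ |y|\ge\pi/2\}$. For the moment we allow $\mu,\nu\in\mathbb C$ and $|\arg\rho|<\pi/8$. We write
$$[u_1,u_2]=u_1u_2'-u_1'u_2,\qquad u^*(s,\mu,\rho,\nu)=\overline{u(\bar s,\bar\mu,\bar\rho,\bar\nu)} .$$

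We use the following solutions.

- The solution $v$ satisfies $v\sim\zeta^{-1/2}e^{-\zeta}$ as $\operatorname{Re}s\to-\infty$ with $|\operatorname{Im}s|\le\pi$, where $\zeta(s)=\sqrt{2\rho}\,e^{-s/2}$. We have $v^*=v$.
- The solution $w$ equals $v(i\pi-s)$ for $\operatorname{Re}s>0$. Note that $V(i\pi-s)=V(s)$.
- The Frobenius solution at $i\pi/2$ is $\varphi_\nu=\sigma^{1/2+\nu}\big(1/\Gamma(1+\nu)+O(\sigma^2)\big)$, where $\sigma=i\pi/2-s$ and $-\pi/2<\arg\sigma<3\pi/2$. The series in brackets is even in $\sigma$.

These solutions are holomorphic in $(\mu,\rho,\nu)$. They have order at most $\frac12$ in $\mu$, locally uniformly in the other variables (Appendix A). Their asymptotic forms give
$$[w^*,w]=i,\qquad[\varphi_\nu,\varphi_{-\nu}]=\tfrac2\pi\sin\pi\nu .$$
Define
$$A=e^{-i\pi\nu}[v,w],\qquad B=[\varphi_\nu,v],\qquad\tilde B=[\varphi_{-\nu},v],\qquad\mathcal W=-i[\varphi_\nu^*,\varphi_\nu].$$
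For $\nu\ge-\frac12$ and $\rho>0$, the zeros of $\mathcal W$ are the eigenvalues of $H$. Their orders are the algebraic multiplicities, because Jordan chains are formed by the $\mu$-derivatives of $\varphi_\nu$. Every eigenvalue has geometric multiplicity one.

### 2.2. A Functional Relation

**Lemma 2.1.** *With $f:=A+A^*$ we have*
$$A=-\pi e^{-i\pi\nu}B\tilde B,\qquad\boxed{\,1-f=\pi^2\,\tilde B\tilde B^*\,\mathcal W\,}. \tag{3}$$
*Moreover, $(A^*-1)/\tilde B$ and $(A^*-e^{2\pi i\nu})/B$ are holomorphic in $(\mu,\rho,\nu)$.*

*Proof.* By continuity we may assume $\nu\notin\mathbb Z$. Then $\frac2\pi\sin(\pi\nu)\,v=B\varphi_{-\nu}-\tilde B\varphi_\nu$. Passing from $v$ to $w$ replaces $\sigma$ by $e^{-i\pi}\sigma$, which multiplies $\varphi_{\pm\nu}$ by $-ie^{\mp i\pi\nu}$. Hence
$$w+ie^{i\pi\nu}v=\pi\tilde B\varphi_\nu .$$
Taking the Wronskian with $v$ gives the first identity. The second follows from
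$$[w^*-ie^{-i\pi\nu}v,\;w+ie^{i\pi\nu}v]=i(1-A-A^*).$$
By (3), $\tilde B$ divides $A^*-1$. Replacing $\nu$ by $-\nu$ leaves $v$ and $w$ unchanged, interchanges $B$ and $\tilde B$, and multiplies $A^*$ by $e^{-2\pi i\nu}$. This gives the last claim. ∎

### 2.3. Asymptotics and Zeros

For $\gamma\ge0$ put $g=(1+\gamma^2)^{1/4}$ and $k^2=\frac12(1+\gamma/g^2)$. Let $\mathsf K,\mathsf E$ be the complete elliptic integrals of modulus $k$, and let $\mathsf K_c,\mathsf E_c$ be those of the complementary modulus. Set
$$S_1(\gamma)=2g(\mathsf K-2\mathsf E),\qquad S_2(\gamma)=2g(2\mathsf E_c-\mathsf K_c).$$
Differentiation and Legendre's relation give
$$S_1'=\mathsf K/g,\qquad S_2'=\mathsf K_c/g,\qquad S_1'S_2-S_1S_2'=2\pi. \tag{4}$$
We have $S_1(0)<0<S_2(0)$. As $\gamma\to\infty$, we have $\mathsf K\sim\log\gamma$, $S_1\sim2\sqrt\gamma\log\gamma$ and $S_2=\pi\sqrt\gamma+o(1)$.

**Lemma 2.2.** *There is a constant $C_0$ with the following property. Suppose that $|\arg\mu|\le\pi/16$ or $\mu=0$, that $|\arg\rho|\le\pi/16$, and that $|\mu|+|\rho|\ge C_0(1+|\nu|)^4$. Then $A\ne0$, and one branch of its logarithm satisfies*
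$$\log A=S(\mu,\rho)-i\pi(\nu+1)+O\!\left(\frac{(1+|\nu|)^2}{\sqrt{|\mu|+|\rho|}}\right) \tag{5}$$
*with an absolute constant. Here $S$ is holomorphic and $|S|\le C\sqrt{|\mu|+|\rho|}\,\log(2+|\mu/\rho|)$. For real arguments, $S=\sqrt\rho\,(S_1+iS_2)(\mu/\rho)$.*

The proof is in Appendix A. From now on $\rho>0$ and $\nu\ge-\frac12$, unless we vary them in order to differentiate.

**Lemma 2.3.** *All zeros of $A$ satisfy $\operatorname{Im}\mu>0$. All zeros of $B$ satisfy $\operatorname{Re}\mu<\min(1,\kappa^2)$.*

*Proof.* If $A=0$, then $v=pw$ for some constant $p\ne0$. On the real line, $(\operatorname{Im}\bar vv')'=(\operatorname{Im}\mu)|v|^2$. The function $\operatorname{Im}\bar vv'$ tends to $0$ at $-\infty$ and to $|p|^2/2$ at $+\infty$. Hence $\operatorname{Im}\mu>0$.

If $B=0$, then $\psi=\varphi_\nu$ decays superexponentially as $\sigma\to+\infty$. It solves
$$\psi_{\sigma\sigma}=\Big(\mu-i\rho\cosh\sigma+\frac{\nu^2-\frac14}{\sinh^2\sigma}\Big)\psi .$$
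For $\nu\ge\frac12$, multiplication by $\bar\psi$ and integration over $(0,\infty)$ give $\operatorname{Re}\mu<0$. In general, $u=\psi/\sinh^\kappa\sigma$ is even and satisfies
$$(\sinh^{2\kappa}\!\sigma\;u_\sigma)_\sigma=(\mu-\kappa^2-i\rho\cosh\sigma)\sinh^{2\kappa}\!\sigma\;u .$$
The same argument gives $\operatorname{Re}\mu<\kappa^2$, and $\kappa^2<1$ when $\nu<\frac12$. ∎

By Hadamard's theorem, $A(\mu)=A(0)\prod_z(1-\mu/z)$, where $z$ runs over the zeros of $A$. By (5) there are infinitely many zeros, and only finitely many have $\arg z\le\pi/16$. For real $\mu$ write $A=e^{\ell+i\theta}$, with $\theta$ continuous in $(\mu,\rho,\nu)$ and normalized by (5). Then
$$f=2e^\ell\cos\theta,\qquad\ell_\mu=\sum_z\frac{\mu-\operatorname{Re}z}{|\mu-z|^2},\qquad\theta_\mu=\sum_z\frac{\operatorname{Im}z}{|\mu-z|^2}>0. \tag{6}$$
The function $\theta$ maps $\mathbb R$ onto $\mathbb R$. Indeed, it tends to $+\infty$ by (5), and its increase over $(-\infty,0]$ is $\sum_z\arg z=\infty$.

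Since $\tilde B$ has no real zeros, (3) shows that the real eigenvalues of $H$ are exactly the real solutions of $f=1$, with the same multiplicities.

### 2.4. An Exact Legendre Relation

The next lemma controls the dependence on the parameters.

**Lemma 2.4.** *For all real $\mu$,*
$$\ell_\mu\theta_\rho-\ell_\rho\theta_\mu=\frac\pi\rho,\qquad\ell_\mu\theta_\nu-\ell_\nu\theta_\mu=-\pi\,\partial_\mu\log|B|^2. \tag{7}$$
*Moreover, $B$ has at least one zero.*

*Proof.* In the complex variables $(\mu,\rho,\nu)$, consider the two-form
$$\Theta=d\log A^*\wedge d\log A-2\pi i\,d\nu\wedge d\log(BB^*).$$
We first show that $\Theta$ is holomorphic. By Lemma 2.1,
$$A^*=1+\tilde BG_1=e^{2\pi i\nu}+BG_2$$
with holomorphic $G_1,G_2$. In particular, $A^*\ne0$ near any zero of $A$. The first representation shows that $dA^*\wedge d\log\tilde B$ is holomorphic. The second shows that $dA^*\wedge d\log B-2\pi iA^*\,d\nu\wedge d\log B$ is holomorphic. Since $d\log A=d\log B+d\log\tilde B-i\pi\,d\nu$, it follows that $\Theta$ is holomorphic near the zeros of $A$. As $\Theta^*=-\Theta$, the same holds near the zeros of $A^*$.

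Now fix real $\rho$ and $\nu$. The coefficients $\Theta(\partial_\mu,\partial_\rho)$ and $\Theta(\partial_\mu,\partial_\nu)$ are entire in $\mu$. They are quotients of entire functions of order at most $\frac12$, so they have order at most $\frac12$.

Let $\mu\to\infty$ in the sector $|\arg\mu|\le\pi/32$. By Cauchy's estimates,
$$S_\mu=O(|\mu|^{-1/2}\log|\mu|),\qquad S_\rho=O(|\mu|^{1/2}\log|\mu|).$$
The error term in (5) has $\mu$-derivative $O(|\mu|^{-3/2})$, and $\rho$- and $\nu$-derivatives $O(|\mu|^{-1/2})$. By (4) and analytic continuation, $S^*_\mu S_\rho-S^*_\rho S_\mu=2\pi i/\rho$. Hence $\Theta(\partial_\mu,\partial_\rho)\to2\pi i/\rho$. By Lemma 2.3 and the Hadamard product, $\partial_\mu\log(BB^*)\to0$. Hence $\Theta(\partial_\mu,\partial_\nu)\to0$.

The complementary sector has opening less than $2\pi$. By the Phragmén–Lindelöf principle, both coefficients are bounded, and so constant. For real $\mu$ this is (7).

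Finally, (5) and (7) give $\partial_\mu\log|B|^2\sim\ell_\mu\sim\mu^{-1/2}\log\mu$ as $\mu\to+\infty$. Thus $B$ is not constant, and its order is less than one, so it has a zero. ∎

## 3. Branching of the Eigenvalues

### 3.1. Labelling the Solutions of $f=1$

For $\operatorname{Im}\mu>0$, the product formula gives $|A|<|A^*|$. So $f$ has only real zeros, and $f'/f=\sum_{f(x)=0}(\mu-x)^{-1}$. Consequently,
$$\operatorname{Im}\frac{f'}f<0\quad\text{for }\operatorname{Im}\mu>0,\qquad\Big(\frac{f'}f\Big)'<0\quad\text{for real }\mu\text{ with }f(\mu)\ne0. \tag{8}$$

On the real line, $f$ is positive precisely on the intervals
$$J_n=\{\mu:|\theta(\mu)-2\pi n|<\pi/2\},\qquad n\in\mathbb Z .$$
By (8), it has exactly one critical point $x_n$ in $J_n$, and this is a nondegenerate maximum. The height $h_n=f(x_n)$ is real-analytic in $(\rho,\nu)$. At $x_n$ we have $\ell_\mu=\theta_\mu\tan\theta$, so (7) yields
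$$\partial_\rho\log h_n=-\frac{\pi}{\rho\,\theta_\mu(x_n)}<0,\qquad\partial_\nu\log h_n=\frac{\pi\,\partial_\mu\log|B|^2(x_n)}{\theta_\mu(x_n)}. \tag{9}$$

Let $F$ be the branch of $\log A^*$ on the closed upper half-plane that equals $\ell-i\theta$ on $\mathbb R$. Away from the zeros of $f$, put
$$\Phi=F+\operatorname{Log}(1+A/A^*),$$
using the principal logarithm. Then $e^\Phi=f$ and $|\operatorname{Im}(\Phi-F)|<\pi/2$. On $J_n$ we have $\operatorname{Im}\Phi=-2\pi n$.

Every solution of $f=1$ in the closed upper half-plane therefore has a *label* $n\in\mathbb Z$, defined by $\Phi=-2\pi in$. We give its complex conjugate the same label. Labels are constant along solutions that move continuously with $(\rho,\nu)$.

**Lemma 3.1.** *A solution of $f=1$ with a larger label has a strictly larger real part. The solutions with label $n$ are as follows.*

1. *If $h_n>1$, there are two, both real and simple.*
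2. *If $h_n=1$, there is one, which is real and double.*
3. *If $h_n<1$, there is either none, or one conjugate pair of simple non-real solutions.*

*Proof.* Real solutions with label $n$ lie in $J_n$, and the statements about them follow from (6) and (8). Non-real solutions are simple by (8).

Let $z_1\ne z_2$ be solutions in the closed upper half-plane, not both real, with labels $n_1,n_2$. Averaging $\Phi'=f'/f$ over the segment between them gives
$$0>\operatorname{Im}\frac{\Phi(z_2)-\Phi(z_1)}{z_2-z_1}=-2\pi(n_2-n_1)\frac{\operatorname{Re}(z_2-z_1)}{|z_2-z_1|^2}.$$
So $n_1\ne n_2$, and the real parts are ordered in the same way as the labels. ∎

By (3), the solutions of $f=1$ are the eigenvalues together with the zeros of $\tilde B\tilde B^*$. To tell them apart we use the following consequence of (6):

**(M)** *Suppose that $x\in J_n$ lies to the right of all zeros of $A$. Then $h_p>f(x)$ for every $p>n$.*

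Indeed, $\ell$ increases strictly on $[x,\infty)$, so $f$ exceeds $f(x)$ at the point where $\theta=\theta(x)+2\pi(p-n)$.

**Lemma 3.2.** *The eigenvalues $\mu_{2n}$ and $\mu_{2n+1}$ have label $n$. The zeros of $\tilde B$ are simple and have distinct negative labels. Every zero of $A$ has smaller real part than every eigenvalue.*

*Proof.* First let $\rho=\frac14$, so that all eigenvalues are real and simple. Each interval $J_p$ then contains either no eigenvalues or two. Hence $\mu_{2n},\mu_{2n+1}\in J_{p(n)}$ for a strictly increasing function $p$. By continuity, $p$ does not depend on $\nu$.

Since $\mu_j=(j+\kappa)^2+O(1)$, formula (5) gives $\theta(\mu_j)=\pi(j-\frac12)+o(1)$. Thus $p(n)=n$ for large $n$.

For $\nu=0$ we have $\tilde B=B$, so all zeros of $A$ lie to the left of $\mu_0$ by Lemma 2.3. By (M), every $J_p$ with $p>p(0)$ contains eigenvalues. So $p$ skips no values, and $p(n)=n$ for all $n\ge0$.

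By continuity in $\rho$, each label $n\ge0$ is carried by exactly two eigenvalues for all $\rho>0$, and no eigenvalue has a negative label. By Lemma 3.1, these two eigenvalues are $\mu_{2n}$ and $\mu_{2n+1}$, and they exhaust the multiplicity available for label $n$. The zeros of $\tilde B$ lie in the open upper half-plane, so (3) and Lemma 3.1 give the second claim. The third follows from Lemma 3.1 for $\tilde B$, and from Lemma 2.3 for $B$. ∎

### 3.2. Main Theorem

Let $\gamma_\infty\approx0.8604$ be the unique zero of $S_1$, that is, the solution of $\mathsf K=2\mathsf E$. With $\mathsf K,\mathsf K_c,g$ evaluated at $\gamma_\infty$, set
$$\theta_\infty=\arctan\frac{\mathsf K}{\mathsf K_c},\qquad a=\frac{\mathsf K}{2g},\qquad b=1+\frac{\theta_\infty+\cot\theta_\infty\,\log(2\cos\theta_\infty)}\pi .$$

**Theorem 3.3.** *For every $\nu\ge-\frac12$ and $n\ge0$ there is a number $\rho_n^\nu>0$ such that the following hold.*

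1. *(One collision) For $0\le\rho<\rho_n^\nu$, the eigenvalues $\mu_{2n},\mu_{2n+1}$ are real and simple. For $\rho=\rho_n^\nu$ they coincide and form a Jordan block of size two. For $\rho>\rho_n^\nu$ they are simple, non-real and conjugate. The function $(\mu_{2n+1}-\mu_{2n})^2$ is real-analytic in $\rho$, with a simple zero at $\rho_n^\nu$.*
2. *(No other collisions) For all $\rho\ge0$, $\operatorname{Re}\mu_{2n+1}<\operatorname{Re}\mu_{2n+2}$.*
3. *(Monotonicity) The number $\rho_n^\nu$ is strictly increasing in $n$ and in $\nu$.*
4. *(Asymptotics) For fixed $\nu$ and $n\to\infty$,*
$$\sqrt{\rho_n^\nu}=a\,(2n+\nu+b)+O(1/n).$$

*In particular, the spectrum of $\mathcal B_{\boldsymbol\omega}$ is real if and only if $\|\boldsymbol\omega\|\le D\rho_0^{(d-3)/2}$.*

*Proof.* Item 2 follows from Lemmas 3.1 and 3.2.

*Item 1.* For $\rho<\frac12$ we have $h_n>1$. As $\rho\to\infty$, formula (5) gives $\theta(0)\sim\sqrt\rho\,S_2(0)\to+\infty$. So for large $\rho$ the interval $J_n$ lies in $(-\infty,0)$. It then contains no eigenvalue, and hence $h_n<1$.

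By (9), there is exactly one $\rho=\rho_n^\nu$ with $h_n=1$. The three cases now follow from Lemmas 3.1 and 3.2. Symmetric polynomials in the two eigenvalues are analytic in $\rho$, because the pair is isolated. At the collision, $f_{\mu\mu}<0$ and $f_\rho<0$, so Taylor's formula gives
$$(\mu_{2n+1}-\mu_{2n})^2\sim8\,\frac{f_\rho}{f_{\mu\mu}}\,(\rho_n^\nu-\rho).$$

*Item 3.* At $\rho=\rho_n^\nu$ the point $x_n$ is an eigenvalue, so it lies to the right of all zeros of $A$. By (M) we have $h_{n+1}>1$, which means that $\rho_{n+1}^\nu>\rho_n^\nu$. Implicit differentiation of $h_n=1$, using (9), gives
$$\frac{d}{d\nu}\log\rho_n^\nu=\partial_\mu\log|B|^2(x_n)=2\sum_{B(z)=0}\frac{x_n-\operatorname{Re}z}{|x_n-z|^2}.$$
This is positive, since the sum is not empty by Lemma 2.4.

*Item 4.* Take $\rho=\rho_n^\nu$, $\mu=x_n$ and $\gamma=\mu/\rho$. For each fixed $\rho$ all large eigenvalues are real and simple, so $\rho_n^\nu\to\infty$. The collision conditions are
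$$2e^\ell\cos\theta=1,\qquad\tan\theta=\ell_\mu/\theta_\mu .$$
The first gives $\ell\ge-\log2$. By (5), $\gamma\ge\gamma_\infty/2$ for large $n$. Cauchy's estimates and (4) then give $\tan\theta=(\mathsf K/\mathsf K_c)(1+O(1/\mu))$. Hence
$$\tfrac12\le e^\ell=\tfrac12\sqrt{1+\tan^2\theta}\le C\log(2+\gamma).$$
Since $\ell=\sqrt\rho\,S_1(\gamma)+o(1)$, this shows first that $\gamma$ is bounded, and then that $\gamma=\gamma_\infty+O(\rho^{-1/2})$. Up to errors $O(\rho^{-1/2})$, we therefore have
$$\sqrt\rho\,S_2(\gamma)-\pi(\nu+1)=2\pi n+\theta_\infty,\qquad\sqrt\rho\,S_1(\gamma)=-\log(2\cos\theta_\infty).$$
By (4), $S_2(\gamma_\infty)=\pi/a$ and
$$S_2(\gamma)=\pi/a+S_1(\gamma)\cot\theta_\infty+O(1/\rho).$$
Substitution gives $\sqrt\rho=a(2n+\nu+b)+O(\rho^{-1/2})$, which is the claim. ∎

**Remark 3.4.** For $\nu=\mp\frac12$, the theorem describes all periodic Mathieu eigenvalues of period $\pi$ along the imaginary axis $q=2i\rho$. Already for $n=0$, the asymptotic formula gives $|q|\approx1.43$ and $6.89$. The tabulated double points are $1.4688$ and $6.9289$ [21, §28.7].

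## 4. Derivation of the Exact Solutions on $\mathbb R^d\rtimes S^{d-1}$

We return to $\nu=m+(d-3)/2$. In this section, constants depend only on $d$ unless indicated otherwise.

### 4.1. Separation of the Pairs

Let $P_n$ be the spectral projection of $H$ onto the pair $\mu_{2n},\mu_{2n+1}$. By item 2 of Theorem 3.3, it is defined and continuous for all $\rho\ge0$. To bound it uniformly we need three lemmas. The first two are proved in Appendix B.

**Lemma 4.1.** *For all $m$, $j$ and $\rho$, we have $1+\operatorname{Re}\mu_j\ge c\,(m^2+j^2+\sqrt\rho)$.*

**Lemma 4.2.** *Let $\Lambda\ge1$ and $0<\delta\le1$. If $0\le\operatorname{Re}z\le\Lambda$ and $z$ has distance at least $\delta$ from the spectrum of $H$, then*
$$\|(H-z)^{-1}\|\le\exp\!\big(C\sqrt\Lambda\,\log(e\Lambda/\delta)\big).$$

**Lemma 4.3.** *An eigenvalue $\mu$ with $\Lambda=\operatorname{Re}\mu\ge2$ has distance at least $c\Lambda^{-6}$ from all other pairs.*

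*Proof.* For $\rho\le\frac14$ the distance is at least $\frac12$, so let $\rho>\frac14$. By symmetry, it suffices to consider $\mu$ and the other eigenvalues in the closed upper half-plane. Let $N(r)$ be the number of zeros $z$ of $A$ with $|z-\mu|\le r$, and put
$$M(r)=\sum_z\min\Big(1,\frac r{|z-\mu|}\Big).$$

Suppose that $\operatorname{Im}\mu'\ge0$ and $|\mu'-\mu|\le r$. The segment $[\mu,\mu']$ subtends an angle of at most $\pi\min(1,r/|z-\mu|)$ at $\bar z$. The product formula for $A^*$ gives
$$|\operatorname{Im}F(\mu')-\operatorname{Im}F(\mu)|\le\pi M(r). \tag{10}$$

Let $r\le1$. By Lemma 2.3, the zeros counted by $N(r)$ belong to $\tilde B$. They have distinct negative labels, and $F=\Phi$ at each of them. If $N(r)\ge1$, one of them therefore has $\operatorname{Im}F\ge2\pi N(r)$. On the other hand, $\operatorname{Im}F(\mu)\le\pi/2$, because the label of $\mu$ is nonnegative. So (10) gives $M(r)\ge\frac32N(r)$, which also holds if $N(r)=0$.

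The function $M$ is Lipschitz, and almost everywhere on $(0,1)$
$$rM'(r)=M(r)-N(r)\ge M(r)/3 .$$
Therefore $M(r)\le r^{1/3}M(1)$.

If $\mu'$ is an eigenvalue with a different label, the left side of (10) is at least $\pi$. Hence
$$|\mu'-\mu|\ge\min\big(1,M(1)^{-3}\big).$$

It remains to bound $M(1)$. Take $x=2C_0(1+|\nu|)^4+\Lambda+\rho$. By Lemma 3.2, all numbers $1/(x-z)$ lie in the first quadrant. So Lemma 2.2 and Cauchy's estimate give
$$\sum_z\frac1{|x-z|}\le\sqrt2\,|\partial_\mu\log A(x)|\le C .$$
Since $\min(1,1/|z-\mu|)\le(1+|x-\mu|)/|x-z|$, we get $M(1)\le C(1+|x-\mu|)$. By Lemma 4.1, this is at most $C\Lambda^2$. ∎

### 4.2. Main Theorem

Let $P^{m,n}_{\boldsymbol\omega}$ be the projection on $\mathbb L_2(S^{d-1})$ that acts as $P_n$ on angular order $m$ and vanishes on the other orders. It has finite rank and a smooth kernel. Define
$$\hat K_t^{m,n}(\boldsymbol\omega,\cdot)=e^{t\mathcal B_{\boldsymbol\omega}}P^{m,n}_{\boldsymbol\omega}\delta_{\mathbf e}.$$

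This term is explicit. Let $\psi_j$ be the eigenfunctions of $H$, and put $\lambda_j=-D(\mu_j-(d-2)^2/4)$. Let $Z_m$ be the kernel of the orthogonal projection onto $\mathcal Y_m$, and let $(\beta_e,\xi_e)$ be the coordinates of $\mathbf e$. The transpose of $H$ is $H$ itself, so for $\rho\ne\rho_n^\nu$
$$\hat K_t^{m,n}(\boldsymbol\omega,\mathbf n)=\frac{Z_m(\xi,\xi_e)}{(\sin\beta\,\sin\beta_e)^{(d-2)/2}}\sum_{j=2n}^{2n+1}e^{\lambda_jt}\,\frac{\psi_j(\beta)\psi_j(\beta_e)}{\int_0^\pi\psi_j^2\,d\beta}. \tag{11}$$
At $\rho=\rho_n^\nu$, the term is the limit of (11).

**Theorem 4.4.** *For every $d\ge2$, $t>0$ and $\boldsymbol\omega\in\mathbb R^d$, we have $\hat K_t=\sum_{m,n}\hat K_t^{m,n}$, with*
$$\sup_{\mathbf n}|\hat K_t^{m,n}(\boldsymbol\omega,\mathbf n)|\le C_{Dt}\,\exp\!\Big(-c\,Dt\,\big(m^2+n^2+\sqrt{\|\boldsymbol\omega\|/D}\big)\Big). \tag{12}$$
*Here $C_{Dt}$ depends only on $d$ and $Dt$. Consequently,*
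$$\boxed{\,K_t(\mathbf y,\mathbf n)=\sum_{m,n}\frac1{(2\pi)^d}\int_{\mathbb R^d}e^{i\boldsymbol\omega\cdot\mathbf y}\,\hat K_t^{m,n}(\boldsymbol\omega,\mathbf n)\,d\boldsymbol\omega\,}$$
*and the series converges absolutely in both $\mathbb L_\infty$ and $\mathbb L_2$ of $\mathbb R^d\times S^{d-1}$. The same holds after any number of derivatives in $\mathbf y$.*

*Proof.* Fix $\tau>0$, and let $\mu$ be an eigenvalue of the $n$-th pair with $\Lambda=\operatorname{Re}\mu\ge2$. Let $\delta=c\Lambda^{-6}\le\frac12$ be the distance from Lemma 4.3. Draw a circle about $\mu$, of radius $\delta/2$ if the other member of the pair lies within $\delta/4$, and of radius $\delta/8$ otherwise.

This circle has distance at least $\delta/8$ from the spectrum. By Lemma 4.2, the integral of $e^{-\tau z}(z-H)^{-1}$ over it has norm at most
$$C\exp\big(-\tau(\Lambda-1)+C\sqrt\Lambda\log\Lambda\big)\le C_\tau e^{-\tau\Lambda/2}.$$
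One or two such integrals give $e^{-\tau H}P_n$. By Lemma 4.1,
$$\|e^{-\tau H}P_n\|\le C_\tau\,e^{-c\tau(m^2+n^2+\sqrt\rho)}. \tag{13}$$
If the pair contains an eigenvalue with real part below $2$, then $m$, $n$ and $\rho$ are bounded. In that case (13) follows from continuity in $\rho$.

By the Feynman–Kac formula, the kernel of $e^{t\mathcal B_{\boldsymbol\omega}}$ is bounded in modulus by that of $e^{tD\Delta_{S^{d-1}}}$. So $e^{t\mathcal B_{\boldsymbol\omega}/4}$ maps $\delta_{\mathbf e}$ into $\mathbb L_2$, and $\mathbb L_2$ into $\mathbb L_\infty$, with bounds independent of $\boldsymbol\omega$. Now (12) follows from (13) and
$$\hat K_t^{m,n}=e^{t\mathcal B_{\boldsymbol\omega}/4}\big(e^{t\mathcal B_{\boldsymbol\omega}/2}P^{m,n}_{\boldsymbol\omega}\big)e^{t\mathcal B_{\boldsymbol\omega}/4}\delta_{\mathbf e}.$$

To identify the sum, represent $e^{-\tau H}$ by the contour integral over the boundary of the half-strip $\operatorname{Re}z\ge-1$, $|\operatorname{Im}z|\le\rho+1$. Cut the half-strip vertically, midway between $(2n+1+\kappa)^2$ and $(2n+2+\kappa)^2$. For large $n$, the resolvent has norm at most one on this cut, by a Neumann series. Letting $n\to\infty$ gives $e^{-\tau H}=\sum_ne^{-\tau H}P_n$.

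The angular orders are mutually orthogonal and complete, so $\hat K_t=\sum\hat K_t^{m,n}$. The remaining claims follow from (12), Fourier inversion and Plancherel's theorem. ∎

### 4.3. The Time-Integrated Process

**Corollary 4.5.** *For $\varepsilon>0$, let $R_{\alpha,\varepsilon}$ be the series of Theorem 4.4 with each factor $e^{\lambda_jt}$ in (11) replaced by*
$$\frac{\alpha\,e^{-\varepsilon(\alpha-\lambda_j)}}{\alpha-\lambda_j}.$$
*This series converges absolutely in $\mathbb L_\infty$ and in $\mathbb L_2$, and $\|R_\alpha-R_{\alpha,\varepsilon}\|_{\mathbb L_1}=1-e^{-\alpha\varepsilon}$.*

*Proof.* The semigroup $e^{t\mathcal B_{\boldsymbol\omega}}$ is a contraction on $\mathbb L_\infty$, so the bound (12) at time $\varepsilon$ holds for all $t\ge\varepsilon$. Termwise integration gives $R_{\alpha,\varepsilon}=\alpha\int_\varepsilon^\infty e^{-\alpha t}K_t\,dt$. Each $K_t$ is a probability density, which gives the error formula. ∎

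The next result explains why we use both the pairing and the damping.

**Proposition 4.6.** *Let $d\ge2$.*

1. *Neither of the two summands in (11) is square integrable in $(\boldsymbol\omega,\mathbf n)$ near the sphere $\|\boldsymbol\omega\|=D\rho_n^\nu$. The same holds with $e^{\lambda_jt}$ replaced by $\alpha/(\alpha-\lambda_j)$.*
2. *The kernel $R_\alpha$ does not belong to $\mathbb L_2(\mathbb R^d\times S^{d-1})$.*

*Proof.* Let $\{j,j'\}=\{2n,2n+1\}$. The projection onto $\mu_j$ is $(H-\mu_{j'})P_n/(\mu_j-\mu_{j'})$. As $\rho\to\rho_n^\nu$, the numerator tends to the nonzero nilpotent part of the Jordan block. Its kernel is a multiple of $\psi(\beta)\psi(\beta')$, where $\psi$ is the eigenfunction.

For almost every direction of $\boldsymbol\omega$ we have $\psi(\beta_e)\ne0$. By item 1 of Theorem 3.3, the squared $\mathbb L_2(S^{d-1})$-norm of the summand then grows like $|\rho-\rho_n^\nu|^{-1}$, which is not integrable. This proves item 1.

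For small $T$, with probability at least $\frac12$ the direction stays within $C\sqrt T$ of $\mathbf e$ up to time $T$. The position then has a component of size at most $T$ along $\mathbf e$, and at most $CT^{3/2}$ across it. The set of such positions and directions has measure at most $CT^{2d-1}$, and the integral of $R_\alpha$ over it is at least $c_\alpha T$. By the Cauchy–Schwarz inequality, $\|R_\alpha\|_{\mathbb L_2}^2$ is at least a positive multiple of $T^{3-2d}$. Let $T\to0$. ∎

## 5. Conclusion

We have reduced the eigenvalue problem of the direction process to the equation $f=1$, where $f$ is an entire function with only real zeros. Each pair of eigenvalues belongs to one local maximum of $f$, and the identities (7) determine how that maximum moves with the frequency and the angular order. This gives the complete branching pattern in Theorem 3.3. The same structure separates the pairs by a polynomial distance, which leads to the uniformly convergent solution in Theorem 4.4.

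## Appendix A. Construction and Asymptotics of the Solutions

**Existence and growth.** The substitution $\psi=\zeta^{-1/2}y(\zeta)$ turns (2) into
$$y''=\Big(1+\frac{4\mu-\frac14}{\zeta^2}+O(\zeta^{-4})\Big)y,$$
whose coefficient is holomorphic at $\zeta=\infty$. This equation has a unique solution with $y\sim e^{-\zeta}$ in closed subsectors of $|\arg\zeta|<3\pi/2$. The solution is holomorphic in the parameters, and its asymptotic form may be differentiated [19, Ch. 7]. This defines $v$.

Let $\mu$ be large. The Volterra equation for $e^\zeta y$ bounds $v$ and $v'$ by $\exp(C|\mu|^{1/2})$ at the real point $s$ where $|\zeta|=|\mu|^{1/2}$. From there, any fixed point of $\Omega$ is reached by a path of length $O(\log|\mu|)$ on which $|V|\le C|\mu|$. Gronwall's inequality gives the bound $\exp(C|\mu|^{1/2}\log|\mu|)$ for $v$, and hence for $w$.

The coefficient of $\sigma^{1/2+\nu+2j}$ in $\varphi_\nu$ is a polynomial in the parameters divided by $\Gamma(1+\nu+j)$, so it is entire in $\nu$. After rescaling $\sigma$ by $|\mu|^{-1/2}$, the Frobenius series converges uniformly in $\mu$. Outside $|\sigma|=|\mu|^{-1/2}$ we again have $|V|\le C|\mu|$, and Gronwall's inequality gives the same growth bound. All these bounds are locally uniform in $(\rho,\nu)$, so they also hold for derivatives in the parameters.

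**Proof of Lemma 2.2.** Put $V_0=\mu-\rho\sinh s$, and work on the line $s=y+i\pi/4$, $y\in\mathbb R$. There $\mu$ and $-\rho\sinh s$ both lie in the sector $-13\pi/16\le\arg\le\pi/16$. Hence $\operatorname{Re}\sqrt{V_0}>0$, and $|V_0|$ is comparable to $|\mu|+|\rho|\cosh y$. It follows that
$$\mathcal V:=\int_{\mathbb R}\Big|V_0^{-1/4}(V_0^{-1/4})''-(V-V_0)V_0^{-1/2}\Big|\,dy\le\frac{C(1+|\nu|)^2}{\sqrt{|\mu|+|\rho|}} .$$

The Liouville–Green theorem [19, Ch. 6, Thm. 11.1] gives solutions $V_0^{-1/4}\exp(\pm\int\sqrt{V_0})(1+\epsilon_\pm)$ that are recessive as $y\to\mp\infty$. Both $|\epsilon_\pm|$ and $|V_0^{-1/2}\epsilon_\pm'|$ are at most $e^{\mathcal V}-1$. These solutions are multiples of $v$ and $w$. Comparing asymptotic forms gives
$$v=\frac{e^{\chi_-}}{\sqrt2\,V_0^{1/4}}(1+\epsilon_+),\qquad w=\frac{e^{-\chi_+}}{\sqrt2\,V_0^{1/4}}(1+\epsilon_-).$$
Here $\chi_\pm'=\sqrt{V_0}$, with $\chi_-+\zeta(s)\to0$ as $y\to-\infty$ and $\chi_+-\zeta(i\pi-s)\to0$ as $y\to+\infty$. For $C_0$ large we obtain $[v,w]=-e^S(1+O(\mathcal V))$, where
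$$S=\chi_--\chi_+=\lim_{\operatorname{Re}s_\pm\to\pm\infty}\Big(\int_{s_-}^{s_+}\sqrt{V_0}\,ds-\zeta(s_-)-\zeta(i\pi-s_+)\Big).$$
This is (5). Splitting the integral at $|y|=\log(2+|\mu/\rho|)$ gives the bound on $S$.

For real parameters, move the contour to the real axis and substitute $u=|\sinh s-\gamma|$, with $\gamma=\mu/\rho$. This gives $S=\sqrt\rho\,(I(\gamma)-iI(-\gamma))$, where
$$I(\gamma)=\lim_{U\to\infty}\Big(\int_0^U\frac{\sqrt u\,du}{\sqrt{u^2-2\gamma u+g^4}}-2\sqrt U\Big).$$
With $u=g^2\tan^2(\phi/2)$ and $\Delta=\sqrt{1-k^2\sin^2\phi}$, the integrand becomes
$$g\,\frac{\tan^2(\phi/2)}\Delta\,d\phi=g\Big(\big(2\Delta\tan\tfrac\phi2\big)'+\frac1\Delta-2\Delta\Big)d\phi .$$
So $I(\gamma)=2g(\mathsf K-2\mathsf E)=S_1(\gamma)$. Changing the sign of $\gamma$ replaces $k$ by the complementary modulus, so $I(-\gamma)=-S_2(\gamma)$. ∎

## Appendix B. Proofs of Lemmas 4.1 and 4.2

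**Proof of Lemma 4.1.** Take the trace of $H$ on an invariant subspace that carries $\mu_0,\dots,\mu_j$. By the min-max principle for $H_0$,
$$(j+1)\operatorname{Re}\mu_j\ge\sum_{i\le j}(i+\kappa)^2 .$$
Hence $\operatorname{Re}\mu_j\ge m^2+j^2/3$.

The term $\sqrt\rho$ expresses enhanced dissipation, which was studied for the semigroup in [17]. For eigenvalues there is a short argument. Let $(-\Delta_{S^{d-1}}+i\rho\cos\beta)\phi=\lambda\phi$ with $\|\phi\|=1$. Then $L:=\|\nabla\phi\|^2=\operatorname{Re}\lambda$, and $\operatorname{Im}\lambda=\rho\cos\beta_0$ for some $\beta_0\in[0,\pi]$.

Let $X$ be the band $|\beta-\beta_0|\le\varepsilon$, and let $\chi$ be $(\beta_0-\beta)/\varepsilon$ truncated to $[-1,1]$. Then $\chi\,(\cos\beta-\cos\beta_0)$ is nonnegative, and it is at least $2\varepsilon^2/\pi^2$ outside $X$. Testing the equation with $\chi\bar\phi$ and taking imaginary parts gives
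$$\rho\,\varepsilon^3\int_{S^{d-1}\setminus X}|\phi|^2\le C\sqrt L .$$

Let $p\le C\varepsilon$ be the mean value of $1_X$ on the sphere. Define $\eta$ by
$$\eta(\beta)\sin^{d-2}\beta=\int_0^\beta(1_X-p)\sin^{d-2}\beta'\,d\beta' .$$
Then $\operatorname{div}(\eta\,\partial_\beta)=1_X-p$. Monotonicity of $\sin\beta$ on each half of $[0,\pi]$ gives $|\eta|\le C\varepsilon$. Integration by parts yields $\int_X|\phi|^2\le C\varepsilon(1+\sqrt L)$.

Choose $\varepsilon=c/(1+\sqrt L)$ so that this is at most $\frac12$. Then $\rho\le C(1+L)^2$. Since $L\le\operatorname{Re}\mu_j$ for the corresponding eigenvalue of $H$, the lemma follows. ∎

**Proof of Lemma 4.2.** We use the classical method of perturbation determinants [20]. The operator $Y=(3\Lambda-H_0)_+$ has norm at most $3\Lambda$ and rank $N\le\sqrt{3\Lambda}+1$. On the half-plane $\Pi=\{\operatorname{Re}z<2\Lambda\}$, the operator $\mathcal R(z)=(H+Y-z)^{-1}$ exists and satisfies $\|\mathcal R(z)\|\le(3\Lambda-\operatorname{Re}z)^{-1}$. Moreover,
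$$H-z=(1-Y\mathcal R(z))(H+Y-z).$$

The function $\mathcal D(z)=\det(1-Y\mathcal R(z))$ is holomorphic on $\Pi$, is bounded by $4^N$, and vanishes only at eigenvalues of $H$. Put $u=\log(4^N/|\mathcal D|)\ge0$. For a finite rank operator $T$ with singular values $s_i$, one has
$$\|(1+T)^{-1}\|\,|\det(1+T)|\le\prod_i(1+s_i)$$
by [20, Ch. V, Thm. 5.1]. Hence $\|(H-z)^{-1}\|\le e^{u(z)}$.

At $z_0=-3\Lambda+i\operatorname{Im}z$ we have $\|Y\mathcal R\|\le\frac12$, so $u(z_0)\le N\log8$.

By the Blaschke factorization, $u$ is the sum of a nonnegative harmonic function and the Green functions $G(\cdot,p)$ of $\Pi$ at the zeros $p$ of $\mathcal D$. Harnack's inequality bounds the value at $z$ by $C$ times the value at $z_0$, both for the harmonic part and for the terms with $|p-z|>\Lambda/2$. If $\delta\le|p-z|\le\Lambda/2$, then $G(z,p)\le\log(C\Lambda/\delta)$ and $G(z_0,p)\ge c$. Therefore
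$$u(z)\le C\log(e\Lambda/\delta)\,u(z_0)\le C\sqrt\Lambda\,\log(e\Lambda/\delta).\qquad∎$$
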